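\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{\widehat{\mathcal P}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}
\title{Shifted convolutions and the field of non-critical L-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Denote by $\B_k$ the basis of normalised Hecke eigenforms
$$f(z)=\sum_{n\ge1}a_f(n)q^n,\qquad q=e^{2\pi iz},$$
of the space $S_k$ of weight $k$ cusp forms for SL$_2(\ZZ)$, and put $L_f^*(s)=(2\pi)^{-s}\Gamma(s)L_f(s)$. With $\omega_f^+=L_f^*(k-2)$ and $\omega_f^-=L_f^*(k-1)$, set
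\begin{equation}\label{lambda}
\lambda_f(n)=L_f^*(n)/\omega_f^{\pm},\qquad \pm1=(-1)^n .
\end{equation}
For $1\le n\le k-1$ these numbers lie in the coefficient field $\Q(f)$, by Manin \cite{M}. For $n\ge k$ they are expected to be transcendental.

Diamantis \cite{D} related the values with $n\ge k$ to the analytic continuation of
$$D_l(\alpha,\beta;s)=\sum_{n>l}\frac{\sigma_\alpha(n)\sigma_\beta(n-l)}{n^s}.$$
Given $k$ and $m\ge1$, let $b$ be whichever of $m+1$, $m+2$ is odd, and put
\begin{equation}\label{Dm}
a=k+2m-b,\qquad \D_m=\Q\bigl(\pi,\,i,\,D_l(a,-b;a-j):\ l\ge1,\ 0\le j\le m\bigr).
\end{equation}
His main theorem says that, for $f\in\B_k$ and $m'\in\{1,2\}$ with $m'\equiv m \bmod 2$,
\begin{equation}\label{old}
L_f^*(k+m)/L_f^*(k+m')\in\D_m\D_{m'}\Q(f).
\end{equation}
The field on the right is given by infinitely many generators, and \cite{D} asks what their arithmetic nature is.

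Several exact formulas for related sums are known. Mertens and Ono \cite{MO} treated symmetrised shifted convolutions of cusp forms. Fedosova, Klinger-Logan and Radchenko \cite{FKR} expressed convergent convolutions of divisor sums of even index, weighted by Jacobi functions, through critical L-values. The work closest to ours is that of Fedosova and Klinger-Logan \cite{FK}. Using Estermann zeta functions and trace formulas, they extend these identities to complex indices, and they regularise divergent sums to explain the non-critical L-values found in modular graph functions. Such values also occur in double Eisenstein integrals \cite{B,DKS}. The identities of \cite{FKR,FK} attach a specially weighted two-sided sum to a single space $S_k$.

The generators of $\D_m$ are one-sided sums, and they turn out to involve several spaces $S_k$ at once. We evaluate every one of them in closed form (Theorem~\ref{eval}). A simple instance of the formula, with $\Delta\in\B_{12}$, is
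\begin{equation}\label{example}
D_1(9,-3;9)=\frac1{12}-\zeta(3)-\frac15\,\frac{L_\Delta^*(12)}{L_\Delta^*(10)}.
\end{equation}
The proof combines the Petersson formula with the functional equation of the Estermann function. This device is not new: it underlies Kuznetsov's second moment formula (see \cite{BF}), and our Proposition~\ref{trace} is an identity of the same family as those of \cite{FK}. We then pass to the one-sided series by a reflection formula, solve a triangular system in the weight, and separate the resulting terms by varying $l$. The inclusion \eqref{old} is thereby replaced by an equality of fields.

\begin{thm}\label{main}
Let $k\ge6$ be even, let $m\ge1$, and let $a,b$ be as in \eqref{Dm}. Let $K$ be the number field generated by the coefficients of the forms in $\B_k,\B_{k+2},\dots,\B_{k+2m}$. Then
$$\D_mK=K\bigl(\pi,\ i,\ \zeta(b),\ \lambda_g(k+m+t):\ 0\le t\le m,\ g\in\B_{k+2t}\bigr).$$
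The field $\D_m$ itself is generated by $\pi$, $i$, $\zeta(b)$ and the $D_l(a,-b;a-j)$ with $l\le(k+2m)/12$ and $0\le j\le m$. Each $\lambda_g(k+m+t)$ is a $\Q(g)$-linear combination of $1$, $\zeta(b)$ and the $D_l(a,-b;a-j)$ with $l\le\dim S_{k+2t}$ and $0\le j\le m-t$.
\end{thm}

The case $t=0$ gives $\lambda_f(k+m)\in\D_m\Q(f)$, and \eqref{old} follows on taking a quotient. Theorem~\ref{span} gives the corresponding equality over $\Qb$ for every level and character. It covers $L_f(k+m)$ for all newforms of weight $k\ge6$ and all $m\ge1$.

Our second theorem concerns the question raised in \cite{D}. We write $\PP$ for the ring of Kontsevich--Zagier periods \cite{KZ} with $\pi$ inverted.

\begin{thm}\label{nature}
Let $a>b\ge3$ be odd and let $0\le j\le b-1$.

{\rm(i)} A subfield of $\C$ which does not contain $\zeta(b)$ contains $D_l(a,-b;a-j)$ for only finitely many $l$.

{\rm(ii)} Assume the period conjecture, as stated in Section~\ref{arith}. Then:
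\begin{itemize}
\item[\rm(a)] the field $\D_m$ of Theorem~\ref{main} has transcendence degree $2+\sum_{t=0}^m\dim S_{k+2t}$;
\item[\rm(b)] $D_l(a,-b;a-j)\in\PP$ if and only if $a_g(l)=0$ for all $g\in\B_{a+b-2r}$ and all $0\le r\le j$;
\item[\rm(c)] if $f\in\B_k$ and $n,n'\ge k$ have opposite parity, then $L_f^*(n)/L_f^*(n')$ is transcendental over the compositum of all the fields $\D_m$.
\end{itemize}
\end{thm}

By (i) and Ap\'ery's theorem, the values with $b=3$ are irrational for all large $l$. According to recent preprints (\cite{O}, in the form of \cite[Th.~1.1]{X}), the numbers $\pi,\zeta(3),\zeta(5),\dots$ are algebraically independent. With that result, (i) shows that $D_l(a,-b;a-j)$ is transcendental over $\Q(\pi)$ for all large $l$, whatever $b$ is. Part (ii) is the only statement of ours that assumes a conjecture. It says that there is no further algebraic relation in Theorem~\ref{main}, and that the parity condition in \eqref{old} cannot be dropped.

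\section{The field of L-values}

We work at arbitrary level. Until the end of Section~\ref{fourier}, $\chi$ is a Dirichlet character modulo $N\ge1$, and $a,b$ are integers with
$$b\ge3\ \text{odd},\qquad a\ge b+2,\qquad \chi(-1)=(-1)^{a+1}.$$
Let $F=\Q$ if $N=1$ and $F=\Qb$ otherwise. Put $\LL(s)=N^sL(s,\chi)$. Then
\begin{equation}\label{dirichlet}
\LL(n)/(2\pi i)^n\in F^\times\qquad\text{for } n\ge2,\ n\equiv a+1 \bmod 2.
\end{equation}
The Petersson product is $\langle g,h\rangle=\int_{\Gamma_0(N)\backslash\mathfrak H}g\bar h\,y^{k-2}dx\,dy$.

Let $\B_k(\chi)$ be the set of normalised newforms of weight $k$ and level dividing $N$ whose character induces $\chi$. By \cite[Th.~1]{S}, each such $f$ has periods $\omega_f^\pm\in\C^\times$ for which, in the notation \eqref{lambda},
\begin{equation}\label{shimura}
\lambda_f(1),\ \dots,\ \lambda_f(k-1)\quad\text{and}\quad \omega_f^+\omega_f^-/\langle f,f\rangle
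\end{equation}
are algebraic. For $N=1$ we keep the periods of the introduction, and the numbers \eqref{shimura} then lie in $\Q(f)$ \cite{M,KoZ}.

For $0\le r\le b-1$ put $k_r=a+b-2r\ge4$. Writing $k=k_r$, define
$$\mathcal R_r(g)=\LL(a+1)\sum_{n\ge1}\frac{a_g(n)\sigma_b(n)}{n^{k+r}},\qquad g\in S_k(N,\chi).$$
By Deligne's bound the terms are $O(n^{-3/2+\epsilon})$. Our kernel is the cusp form $h_r=\sum_l h_r(l)q^l\in S_k(N,\bar\chi)$ with
\begin{equation}\label{kernel}
h_r(l)=\frac{(k+r-1)!\,(a-r-1)!}{(2\pi)^{k+a}}\sum_g\frac{\mathcal R_r(g)\,\overline{a_g(l)}}{\langle g,g\rangle},
\end{equation}
where $g$ runs over any orthogonal basis of $S_k(N,\chi)$. As in \cite[Prop.~2.2]{D}, L-values can be read off from the coefficients of the kernel.

\begin{prop}\label{field}
Let $0\le r\le b-1$ and $k=k_r$.

{\rm(i)} The numbers $h_r(l)$, $l\ge1$, span the same $\Qb$-vector space as the numbers $\lambda_f(k+r)$, $f\in\B_k(\chi)$.

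{\rm(ii)} Let $N=1$ and $d=\dim S_k$. Then $h_r=\sum_{f\in\B_k}\theta_f\lambda_f(k+r)f$ with $\theta_f\in\Q(f)^\times$. Every $h_r(l)$ is a $\Q$-linear combination, and every $\lambda_f(k+r)$ a $\Q(f)$-linear combination, of $h_r(1),\dots,h_r(d)$.
\end{prop}

\begin{proof}
If $f\in\B_k(\chi)$ has character $\chi_f$, comparison of Euler products gives
$$\mathcal R_r(f)=\frac{\LL(a+1)}{L(a+1,\chi_f)}\,L_f(k+r)L_f(a-r).$$
The first factor is algebraic and non-zero, and it equals $1$ if $N=1$. We have $(k+1)/2<a-r\le k-1$, so $L_f(a-r)$ is a non-zero critical value. Also $k+r$ and $a-r$ differ by the odd number $b$. By \eqref{shimura},
$$L_f^*(k+r)L_f^*(a-r)/\langle f,f\rangle=\theta_f\lambda_f(k+r)$$
with $\theta_f\in\Qb^\times$, and $\theta_f\in\Q(f)^\times$ if $N=1$.

The space $S_k(N,\chi)$ is the orthogonal sum, over $f\in\B_k(\chi)$, of the spaces spanned by the forms $f(uz)$ that it contains. The quotients $\mathcal R_r(f(uz))/\mathcal R_r(f)$ are algebraic, because the two Euler products differ at finitely many primes. By the Rankin--Selberg method, the same holds for $\langle f(uz),f(vz)\rangle/\langle f,f\rangle$. Apply Gram--Schmidt to each summand, starting from $f$. This gives
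$$h_r=\sum_{f\in\B_k(\chi)}\theta_f\lambda_f(k+r)\,g_f,$$
where the $g_f$ have algebraic coefficients, are non-zero, and lie in distinct summands of $S_k(N,\bar\chi)$. They are thus linearly independent, and (i) follows.

If $N=1$, then $g_f=f$. The rest of (ii) holds because $S_k$ has a basis $q^u+O(q^{d+1})$, $1\le u\le d$, with rational coefficients, and the Hecke projector onto $\C f$ is defined over $\Q(f)$.
\end{proof}

\section{Analytic continuation}

Write $e(x)=e^{2\pi ix}$ and $\hat\chi(n)=\sum_{x\bmod N}\chi(x)e(nx/N)$. For $s>1$ and $n\in\ZZ$, including $n=0$, put
$$\sigma_{-s,\chi}(n)=\sum_{d\ge1,\ d\mid n}d^{-s}\hat\chi(n/d).$$
This is bounded in $n$. With $\sum^*$ denoting a sum over reduced residues, it has the Ramanujan expansion
\begin{equation}\label{ram}
\sigma_{-s,\chi}(n)=\LL(s+1)\sum_{N\mid c}c^{-s-1}\sums_{x\bmod c}\chi(x)e(nx/c).
\end{equation}
Indeed, the factor $L(s+1,\chi)$ removes the condition $(x,c)=1$. For $c=Nd$ the complete sum over $x$ is $d\hat\chi(n/d)$ if $d\mid n$, and $0$ otherwise.

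The series we study is
$$D_{l,\chi}(s)=\sum_{n>l}\sigma_{-a,\chi}(n)\,\sigma_{-b}(n-l)\,n^{a-s},\qquad \operatorname{Re}s>a+1.$$
For $N=1$ it equals $D_l(a,-b;s)$. We continue it with the help of the Estermann function
$$E(u;x/c)=\sum_{n\ge1}\sigma_{-b}(n)e(nx/c)n^{-u},\qquad (x,c)=1.$$
This is the additively twisted L-function, at $u+b$, of the Eisenstein series $\frac12\zeta(-b)+\sum\sigma_b(n)q^n$ of weight $b+1$. By Hecke's theory it is meromorphic, of finite order in vertical strips, and its only pole is a simple one at $u=1$. Moreover
\begin{equation}\label{Evalues}
\operatorname*{Res}_{u=1}E(u;x/c)=\zeta(b+1)c^{-b-1},\qquad E(-b;x/c)=-\tfrac12\zeta(-b),
\end{equation}
and, if $x\bar x\equiv1 \bmod c$,
\begin{equation}\label{FE}
E(1-b-u;\bar x/c)=i^{b+1}\Bigl(\frac c{2\pi}\Bigr)^{2u+b-1}\frac{\Gamma(u+b)}{\Gamma(1-u)}\,E(u;-x/c).
\end{equation}
We also need a reflection formula. It is the source of $\zeta(b)$ in Theorem~\ref{main}.

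\begin{prop}\label{reflect}
For integers $0\le j\le b-1$,
$$E(-j;x/c)+(-1)^jE(-j;-x/c)=-\delta_{j,0}\,\zeta(b)+2\delta_{j,b-1}\,\zeta'(1-b)\,c^{b-1}.$$
\end{prop}

\begin{proof}
Let $\Phi(u,\theta)$ be the continuation of $\sum_{n\ge1}e(n\theta)n^{-u}$. In terms of the Hurwitz zeta function,
$$E(u;\pm x/c)=\sum_{d=1}^c c^{-u-b}\zeta(u+b,d/c)\,\Phi(u,\pm dx/c).$$
For every real $\theta$ we have
\begin{equation}\label{polylog}
\Phi(-j,\theta)+(-1)^j\Phi(-j,-\theta)=-\delta_{j,0}.
\end{equation}
For $\theta\notin\ZZ$, this follows by differentiating $\Phi(0,\theta)=-\frac12+\frac i2\cot\pi\theta$. For $\theta\in\ZZ$, it follows from $\zeta(0)=-\frac12$ and the trivial zeros of $\zeta$. If $j\le b-2$, the Hurwitz factors are finite at $u=-j$ and add up to $\zeta(b-j)$, which gives the claim.

If $j=b-1$, then $j$ is even and positive, and each factor $c^{-u-b}\zeta(u+b,d/c)$ has a simple pole at $u=-j$ with residue $1/c$. By \eqref{polylog}, the required value is the derivative at $u=1-b$ of
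$$\frac1c\sum_{d=1}^c\bigl(\Phi(u,dx/c)+\Phi(u,-dx/c)\bigr)=2c^{-u}\zeta(u).$$
Since $\zeta(1-b)=0$, this derivative is $2c^{b-1}\zeta'(1-b)$.
\end{proof}

Fix $l\ge1$, put $u_0=-b-\frac18$, and define for $\operatorname{Re}u>1$
$$Z_\pm(u)=\sum_{n\ge1}\sigma_{-b}(n)\,\sigma_{-a,\chi}(l\pm n)\,n^{-u}.$$
The following two numbers lie in $F$ by \eqref{dirichlet}:
$$\rho(l)=\frac{\zeta(b+1)\LL(a+1)}{\LL(a+b+2)}\,\sigma_{-a-b-1,\chi}(l),\qquad
\kappa=\frac{(b-1)!\,\LL(a+1)}{(2\pi i)^{b-1}\LL(a-b+2)}.$$
Hence so does
$$z_j(l)=\sigma_{-a,\chi}(l)-\delta_{j,b-1}\,\kappa\,l^{1-b}\sigma_{b-a-1,\chi}(l).$$

\begin{prop}\label{cont}
{\rm(i)} The functions $Z_\pm$ continue to $\operatorname{Re}u>u_0$, continuously up to the boundary. They are holomorphic there apart from at most a simple pole at $u=1$, with residue $\rho(l)$. They are $O(|u|^{b+5/4})$ for $|\operatorname{Im}u|\ge1$, and $Z_\pm(-b)=-\frac12\zeta(-b)\sigma_{-a,\chi}(l)$.

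{\rm(ii)} The function $D_{l,\chi}(a+u)$ continues holomorphically to $\operatorname{Re}u>u_0$, $u\ne1$. For $0\le j\le b-1$,
\begin{equation}\label{DZ}
\frac{D_{l,\chi}(a-j)}{l^j}=-\sum_{\mu=0}^j\binom j\mu\frac{Z_-(-\mu)}{(-l)^\mu}-z_j(l)\zeta(b)-\frac{l\rho(l)}{j+1}.
\end{equation}
\end{prop}

\begin{proof}
(i) By \eqref{ram}, for $\operatorname{Re}u>1$,
\begin{equation}\label{Zc}
Z_\pm(u)=\LL(a+1)\sum_{N\mid c}\frac{A_c^\pm(u)}{c^{a+1}},\qquad
A_c^\pm(u)=\sums_{x\bmod c}\chi(x)e(lx/c)E(u;\pm x/c).
\end{equation}
Let $S_\chi(l,n;c)=\sum^*_{x\bmod c}\chi(x)e((lx+n\bar x)/c)$. On $\operatorname{Re}u=u_0$, equation \eqref{FE} gives
\begin{equation}\label{kloos}
\sum_{n\ge1}\sigma_b(n)n^{u-1}S_\chi(l,\mp n;c)=i^{b+1}\Bigl(\frac c{2\pi}\Bigr)^{2u+b-1}\frac{\Gamma(u+b)}{\Gamma(1-u)}A_c^\pm(u).
\end{equation}
Weil's bound \cite[Th.~9.2]{KL} implies $S_\chi(l,n;c)\ll_{l,N}c^{5/8}$, uniformly in $n$. With Stirling's formula we get
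$$A_c^\pm(u)\ll c^{b+15/8}|u|^{b+5/4}\qquad(\operatorname{Re}u=u_0).$$
For $\operatorname{Re}u\ge2$ we have trivially $A_c^\pm(u)\ll c$. The Phragm\'en--Lindel\"of principle then bounds $(u-1)A_c^\pm(u)$ by $O\bigl(c^{b+15/8}(1+|u|)^{b+9/4}\bigr)$ throughout $\operatorname{Re}u\ge u_0$. As $a\ge b+2$, the series \eqref{Zc} multiplied by $u-1$ is dominated there, locally uniformly, by $\sum c^{-9/8}$. This gives the continuation and the bound. The residue and the value at $-b$ follow termwise from \eqref{Evalues} and \eqref{ram}.

(ii) Write
$$(n+l)^{-u}=\sum_{\mu=0}^{b+1}\binom{-u}\mu l^\mu n^{-u-\mu}+T_n(u).$$
Here $T_n$ is entire, is $O(n^{-\operatorname{Re}u-b-2})$ locally uniformly in $u$, and vanishes at $u=-j$. Therefore
$$D_{l,\chi}(a+u)-\sum_{\mu=0}^{b+1}\binom{-u}\mu l^\mu Z_+(u+\mu)$$
is holomorphic for $\operatorname{Re}u>-b-1$ and vanishes at $u=-j$. For $\mu\ge1$ the pole of $Z_+(u+\mu)$ is cancelled by a zero of $\binom{-u}\mu$, which gives the continuation. Since $\binom{-u}{j+1}\sim-(u+j)/(j+1)$ as $u\to-j$, we obtain
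$$\frac{D_{l,\chi}(a-j)}{l^j}=\sum_{\mu=0}^j\binom j\mu\frac{Z_+(-\mu)}{l^\mu}-\frac{l\rho(l)}{j+1}.$$
Now insert Proposition~\ref{reflect} into \eqref{Zc}, and use \eqref{ram} and $2\zeta'(1-b)=(b-1)!\,\zeta(b)/(2\pi i)^{b-1}$. For $0\le\mu\le b-1$ this gives
$$Z_+(-\mu)=-(-1)^\mu Z_-(-\mu)-\delta_{\mu,0}\,\zeta(b)\sigma_{-a,\chi}(l)+\delta_{\mu,b-1}\,\kappa\,\zeta(b)\sigma_{b-a-1,\chi}(l),$$
and \eqref{DZ} follows.
\end{proof}

\section{Fourier coefficients of the kernel}\label{fourier}

We now express $h_r(l)$ through $Z_-(0),\dots,Z_-(-r)$. Write $(u)_n=u(u+1)\cdots(u+n-1)$. For $0\le r\le b-1$, the rational function
$$R_r(u)=\frac1{(u)_{r+1}\,(u+b)_{a-r}}=\sum_\mu\frac{p_{r,\mu}}{u+\mu}$$
has simple poles at $u=-\mu$ for $0\le\mu\le r$ and for $b\le\mu\le a+b-r-1$. Its residues $p_{r,\mu}$ are rational. Put
$$\gamma_r=\frac{i^{a+1}\,(k_r-2)!}{2^{k_r-1}(k_r+r-1)!\,(a-r-1)!}\in F^\times$$
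and
\begin{multline*}
Q_r(l)=\frac{\LL(a+1)}{(-2\pi i)^{a+1}}\frac{\sigma_b(l)}{l^{a+b}}-R_r(1)\,l\rho(l)+\frac{\zeta(-b)\,p_{r,b}\,\sigma_{-a,\chi}(l)}{2\,l^b}\\
+\sum_{n=1}^{l-1}\sigma_{-b}(n)\sigma_{-a,\chi}(l-n)\sum_\mu p_{r,\mu}\Bigl(\frac nl\Bigr)^\mu .
\end{multline*}
By \eqref{dirichlet}, $Q_r(l)\in F$.

\begin{prop}\label{trace}
For $0\le r\le b-1$ and $l\ge1$,
$$\sum_{\mu=0}^r p_{r,\mu}\frac{Z_-(-\mu)}{l^\mu}=Q_r(l)-\gamma_r\frac{h_r(l)}{l^{a+b-r-1}}.$$
\end{prop}

\begin{proof}
Let $k=k_r\ge4$. The Petersson formula reads
\begin{multline*}
\frac{(k-2)!}{(4\pi)^{k-1}}\sum_g\frac{\overline{a_g(l)}a_g(n)}{\langle g,g\rangle}\\
=(ln)^{\frac{k-1}2}\Bigl(\delta_{l,n}+2\pi i^{-k}\sum_{N\mid c}\frac{S_\chi(l,n;c)}c J_{k-1}\Bigl(\frac{4\pi\sqrt{ln}}c\Bigr)\Bigr).
\end{multline*}
Multiply it by $(-2\pi i)^{-a-1}\LL(a+1)\,l^{1-k-r}\sigma_b(n)n^{-k-r}$ and sum over $n$. By \eqref{kernel}, the left side becomes $\gamma_rh_r(l)l^{1-k-r}$. The diagonal gives the first term of $Q_r(l)$.

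In the remaining terms we insert the Mellin--Barnes integral
$$J_{k-1}(2y)=\frac1{2\pi i}\int_{(u_0)}\frac{\Gamma(-r-u)}{\Gamma(k+r+u)}\,y^{2u+a+b-1}\,du,$$
which is valid because $(1-a-b)/2<u_0<-r$. Their contribution is
$$\frac{i^{a+1-k}\LL(a+1)}{2\pi i}\int_{(u_0)}\frac{\Gamma(-r-u)}{\Gamma(k+r+u)}\,l^u\sum_{N\mid c}\frac{(2\pi/c)^{2u+b-1}}{c^{a+1}}\sum_{n\ge1}\frac{\sigma_b(n)S_\chi(l,n;c)}{n^{1-u}}\,du.$$
The general term is $O\bigl(|u|^{-7/4}(cn)^{-9/8}\bigr)$, which justifies the interchanges. Apply \eqref{kloos} and \eqref{Zc}, and note that
$$\frac{\Gamma(-r-u)\Gamma(u+b)}{\Gamma(1-u)\Gamma(k+r+u)}=(-1)^{r+1}R_r(u),\qquad i^{a+b+2-k}=(-1)^{r+1}.$$
The contribution becomes
$$\frac1{2\pi i}\int_{(u_0)}R_r(u)\,l^uZ_-(u)\,du.$$
By Proposition~\ref{cont}(i), the integrand is $O(|u|^{-7/4})$ at infinity in the strip $u_0\le\operatorname{Re}u\le2$. We move the line to $\operatorname{Re}u=2$, crossing the points $-b$, $-r,\dots,0$ and $1$. The result is
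$$\frac1{2\pi i}\int_{(2)}R_r(u)\,l^uZ_-(u)\,du-p_{r,b}\frac{Z_-(-b)}{l^b}-\sum_{\mu=0}^rp_{r,\mu}\frac{Z_-(-\mu)}{l^\mu}-R_r(1)\,l\rho(l).$$
On the new line we integrate the Dirichlet series termwise. The integral $\frac1{2\pi i}\int_{(2)}R_r(u)(l/n)^udu$ is $0$ for $n\ge l$, by closing the contour to the right. It is $\sum_\mu p_{r,\mu}(n/l)^\mu$ for $n<l$, by closing it to the left. Collecting the terms, with $k+r=a+b-r$, proves the proposition.
\end{proof}

These equations form a triangular system, which can be solved explicitly. For $0\le r\le j\le b-1$ put
$$\varepsilon_{j,r}=\frac{(k_r-1)\,j!\,(a-r-1)!\,(a+b-r-j-2)!}{(j-r)!\,(a-j-1)!\,(b-r-1)!}>0 .$$

\begin{thm}\label{eval}
For $0\le j\le b-1$ and $l\ge1$,
\begin{equation}\label{closed}
\frac{D_{l,\chi}(a-j)}{l^j}=\sum_{r=0}^j\varepsilon_{j,r}\gamma_r\frac{h_r(l)}{l^{a+b-r-1}}-z_j(l)\,\zeta(b)-w_j(l),
\end{equation}
where
$$w_j(l)=\frac{l\rho(l)}{j+1}+\sum_{r=0}^j\varepsilon_{j,r}Q_r(l)\in F.$$
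\end{thm}

\begin{proof}
For $0\le\mu\le r$ we have
$$p_{r,\mu}=\frac{(-1)^\mu(b-\mu-1)!}{\mu!\,(r-\mu)!\,(a+b-r-\mu-1)!}.$$
Compare this with the Jacobi polynomial
$$P_r^{(-b,-a)}(1-2x)=\frac{(1-b)_r}{r!}\,{}_2F_1(-r,\,r+1-a-b;\,1-b;\,x).$$
We find
$$\sum_{\mu=0}^rp_{r,\mu}x^\mu=(-1)^r\frac{(b-r-1)!}{(a+b-r-1)!}\,P_r^{(-b,-a)}(1-2x).$$
The classical expansion \cite[\S18.18]{DLMF}
$$(1-x)^j=\sum_{r=0}^j\frac{j!}{(j-r)!}\,\frac{(r+1-a)_{j-r}\,(2r+1-a-b)}{(r+1-a-b)_{j+1}}\,P_r^{(-b,-a)}(1-2x)$$
is an identity of rational functions of $a$ and $b$, and no denominator vanishes in our range. It takes the form
$$(1-x)^j=\sum_{r=0}^j\varepsilon_{j,r}\sum_{\mu=0}^rp_{r,\mu}x^\mu .$$
Replace $x^\mu$ by $l^{-\mu}Z_-(-\mu)$ on both sides. The left side becomes the sum in \eqref{DZ}, and Proposition~\ref{trace} evaluates the right side.
\end{proof}

{\it Remark.} Take $N=l=1$, $(a,b)=(9,3)$ and $j=0$. Then $\rho(1)=\frac{13}{12}$, $\varepsilon_{0,0}Q_0(1)=-\frac76$ and $\varepsilon_{0,0}\gamma_0=-\frac{45}{2048}$. The period relations of $\Delta$ give $L_\Delta^*(9)L_\Delta^*(10)=\frac{2048}{225}\langle\Delta,\Delta\rangle$, and we arrive at \eqref{example}.

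\medskip

It remains to separate the terms of \eqref{closed}. Let $\phi:\C\to F$ be any $F$-linear map with $\phi(1)=0$. Since $S_{k_r}(N,\bar\chi)$ has a basis with coefficients in $F$, the series $h_r^\phi=\sum_l\phi(h_r(l))q^l$ again belongs to that space. In particular $\phi(h_r(l))\ll l^{k_r/2}$. Applying $\phi$ to \eqref{closed} therefore gives
\begin{equation}\label{asymp}
l^{-j}\phi\bigl(D_{l,\chi}(a-j)\bigr)=-\phi(\zeta(b))\,\sigma_{-a,\chi}(l)+o(1)\qquad(l\to\infty).
\end{equation}

\begin{thm}\label{span}
Fix $0\le j\le b-1$, and let $V_j$ be the $F$-vector space spanned by $1$ and the values $D_{l,\chi}(a-j)$, $l\ge1$. Then $V_j$ is the $F$-span of $1$, $\zeta(b)$ and the $h_r(l)$ with $0\le r\le j$, $l\ge1$. Consequently
$$\Qb\,V_j=\Qb+\Qb\,\zeta(b)+\sum_{r=0}^j\ \sum_{f\in\B_{a+b-2r}(\chi)}\Qb\,\lambda_f(a+b-r).$$
\end{thm}

\begin{proof}
One inclusion is \eqref{closed}. For the other, let $\phi:\C\to F$ be $F$-linear and zero on $V_j$. It suffices to show that $\phi(\zeta(b))=0$ and that $h_r^\phi=0$ for $r\le j$.

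The bounded sequence $\sigma_{-a,\chi}(l)$ does not tend to $0$. Otherwise M\"obius inversion and dominated convergence would give $\hat\chi(l)\to0$, whereas $\hat\chi$ is periodic and not identically zero. So \eqref{asymp} forces $\phi(\zeta(b))=0$. Multiplying \eqref{closed} by $l^{a+b-1}$ and applying $\phi$, we now get
$$\sum_{r=0}^j\varepsilon_{j,r}\gamma_r\Bigl(q\frac d{dq}\Bigr)^rh_r^\phi=0.$$
Suppose that $r$ is the largest index with $h_r^\phi\ne0$. Act on this identity in weight $a+b$ by an element of $\Gamma_1(N)$ with bottom row $(c,d)$. The left side becomes a polynomial of degree $r$ in $c/(cz+d)$. Its coefficients do not depend on $(c,d)$, and the leading one is $\varepsilon_{j,r}\gamma_r(2\pi i)^{-r}(k_r)_r\,h_r^\phi(z)$. For each $z$ this polynomial has infinitely many roots, so $h_r^\phi=0$, a contradiction.

The last assertion follows from Proposition~\ref{field}(i).
\end{proof}

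{\it Remark.} Let $f$ be a newform of any level $N$, character $\chi$ and weight $k\ge6$. For $m\ge1$, the pair $(a,b)$ of \eqref{Dm} satisfies our standing assumptions. Hence $\lambda_f(k+m)$ is a $\Qb$-linear combination of $1$ and the values $D_{l,\chi}(a-m)$. For even $m$ this also applies to $k=4,5$. Weights $2$ and $3$ are not covered.

\medskip

{\it Proof of Theorem \ref{main}.} Take $N=1$. We have $a-b\ge k-4\ge2$ and $m\le b-1$. For $r=m-t$ we have $k_r=k+2t$ and $k_r+r=k+m+t$. By Theorem~\ref{span},
$$\D_m=\Q\bigl(\pi,\,i,\,\zeta(b),\,h_r(l):\ 0\le r\le m,\ l\ge1\bigr).$$
Proposition~\ref{field}(ii) turns this into the stated description of $\D_mK$. It also shows that the $h_r(l)$ with $l\le\dim S_{k_r}\le(k+2m)/12$ suffice as generators, and that $\lambda_g(k_r+r)$ is a $\Q(g)$-linear combination of the $h_r(l)$ with $l\le\dim S_{k_r}$.

Finally, for fixed $l$ the system \eqref{closed} is triangular with non-zero rational diagonal. So $h_r(l)$ is a rational linear combination of $1$, $\zeta(b)$ and the $D_l(a,-b;a-j)$ with $j\le r$. This gives the two remaining assertions. \qed

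\section{Arithmetic nature of the values}\label{arith}

In this section $N=1$.

\medskip

{\it Proof of Theorem \ref{nature}{\rm(i)}.} Choose a $\Q$-linear map $\phi:\C\to\Q$ which vanishes on the subfield and has $\phi(\zeta(b))=1$. Since $\sigma_{-a}(l)\ge1$, equation \eqref{asymp} shows that $\phi(D_l(a,-b;a-j))\ne0$ for all large $l$. \qed

\medskip

By the {\it period conjecture} we mean the injectivity of the evaluation map from the algebra of formal periods onto $\PP$ (\cite[\S4]{KZ}, \cite[Ch.~13]{HM}). We assume it from now on.

Let $G$ be the Galois group of Nori motives over $\Qb$, with coefficients extended to $\Qb$. By Nori's theorem \cite[Ch.~13]{HM}, $\operatorname{Spec}\PP$ is then the $G$-torsor of isomorphisms between the de Rham and Betti realisations. Thus $G(\Qb)$ acts on $\PP$ by $\Qb$-algebra automorphisms. If $\eta\in M_{dR}\subset M_B\otimes\C$ and $\xi$ is a linear form on $M_B$, then $g$ sends the period $\xi(\eta)$ to $\xi(g^{-1}\eta)$. We use the following known facts.

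\smallskip

(A) Each $f\in\B_k$ has a motive $M_f$ of rank $2$ and Hodge types $(k-1,0)$, $(0,k-1)$ \cite{Sc1}. By Eichler--Shimura theory, the de Rham class of $f$ has coordinates $\pi^{k-1}\omega_f^\pm$ in a suitable $\Qb$-basis of the Betti realisation.

(B) A form of level one has no complex multiplication. Hence every open subgroup of $\operatorname{Gal}(\Qb/\Q)$ has Zariski dense image in GL$_2$ under its $\ell$-adic representation \cite{R}, and so $G$ maps onto GL$(M_{f,B})$.

(C) For $f\in\B_k$ and $n\ge k$ there is an extension $0\to M_f(n)\to E\to\mathbf 1\to0$ over $\Q$ whose Beilinson regulator is $L_f'(k-n)$ times a generator of the Betti line $M_f(n-1)_B^+$. See \cite[\S5]{DS} and \cite{G} for the motivic cohomology class, and \cite{Sc2} for the associated extension. Concretely, let $\eta\in F^0E_{dR}$ be the lift of $1$. The $(-1)$-eigenspace of complex conjugation on $E_B$ is a line in $M_f(n)_B$, and the coordinate $x_E$ of $\eta$ along it lies in $\Qb^\times\pi^{k-n-1}L_f^*(n)$. Likewise, for odd $n\ge3$ there is an extension of $\mathbf 1$ by $\Q(n)$ with $x_E\in\Qb^\times\pi^{-n}\zeta(n)$ \cite{DG}. The regulators are non-zero, so these extensions do not split, even over $\Qb$.

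\medskip

{\it Proof of Theorem \ref{nature}{\rm(ii)}.} The representations $M_f(n)$ and $\Q(n)$ of $G$ occurring in (C) are irreducible, by (B). They are also pairwise non-isomorphic. Indeed, the Hodge types determine $k$ and $n$. If $M_f\cong M_g$ over $\Qb$, then (B) and Schur's lemma make $g$ a twist of $f$ by a Dirichlet character. As both forms have level one, the character is unramified everywhere, so $f=g$.

We next run the standard argument of Kummer theory. Take finitely many of the extensions $E_\nu$. Let $W_\nu\subset E_{\nu,B}$ be the subrepresentations and $e_\nu\in E_{\nu,B}$ lifts of $1$. Let $H$ be the kernel of $G$ on $\Q(1)\oplus\bigoplus W_\nu$. Then $G/H$ is reductive, since it has a faithful semisimple representation. The homomorphism
$$H\to\bigoplus W_\nu,\qquad h\mapsto(he_\nu-e_\nu)_\nu,$$
has as its image a $G$-stable subspace, which must be the sum of some of the $W_\nu$. If one $W_\nu$ were missing, $E_\nu$ would be a representation of $G/H$ and would split. So the homomorphism is onto.

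It follows that $H(\Qb)$ translates the vector $(x_{E_\nu})_\nu$ by arbitrary algebraic vectors, while fixing $\pi$ and the periods $\omega_f^\pm$ of the forms involved. A polynomial relation among the $x_{E_\nu}$ with such fixed coefficients would hold at all these translates, and so is trivial. Letting the finite family grow, we conclude:
\begin{quote}
$(*)$ The odd zeta values and the numbers $\lambda_f(n)$, for all $k$, all $f\in\B_k$ and all $n\ge k$, are algebraically independent over the field generated by $\Qb$, $\pi$ and all the $\omega_f^\pm$.
\end{quote}
Together with Theorem~\ref{main}, this proves (a).

For (b), note that by \eqref{closed} and Proposition~\ref{field}(ii), the number $D=D_l(a,-b;a-j)$ is a $\Qb$-linear combination of $1$, $\zeta(b)$ and the $\lambda_g(a+b-r)$ with $r\le j$, $g\in\B_{a+b-2r}$. The coefficient of $\lambda_g(a+b-r)$ is a non-zero multiple of $a_g(l)$. If all these $a_g(l)$ vanish, then $D\in\PP$. Suppose instead that some $a_g(l)\ne0$ and that $D\in\PP$. Choose $h\in H(\Qb)$ which moves only the coordinate attached to $L_g^*(a+b-r)$. Then $hD-D\in\PP$ is a non-zero algebraic multiple of $\pi^{r+1}/\omega_g^\pm$, so $\omega_g^\pm$ is a unit of $\PP$. But by (A) and (B), some element of $G(\C)$ moves the class of $g$ onto either coordinate axis. Hence $\omega_g^\pm$ vanishes at a complex point of $\operatorname{Spec}\PP$, a contradiction.

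For (c), put $\tau=\omega_f^+/\omega_f^-$. The commutator subgroup of $G(\Qb)$ fixes $\pi$, and by (B) it maps onto SL$(M_{f,B})$. By (A), the orbit of $\tau$ under this subgroup contains $\tau+\Qb$. So $\tau$ is transcendental over $\Qb(\pi)$. By $(*)$ it remains transcendental after all odd zeta values and all non-critical $\lambda_g(n)$ are adjoined. The resulting field contains every $\D_m$, by Theorem~\ref{main}. Since
$$L_f^*(n)/L_f^*(n')=\tau^{\pm1}\lambda_f(n)/\lambda_f(n'),$$
assertion (c) follows. \qed

\end{document}
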